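\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Rbar}{\overline{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}

\begin{document}

\title[Motivic Ext and an exterior quotient]
{The cohomology of the motivic Steenrod algebra and an exterior quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

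\begin{abstract}
We give short proofs of the two structural theorems in Isaksen's 2013
computation of the cohomology of the mod 2 motivic Steenrod algebra over
$\Spec \C$. They describe the part in Chow degree zero and the
$h_1$-local cohomology of $A(3)$. Our main tool is restriction to an
exterior Hopf algebra, which treats every $A(n)$ at once and turns a
machine-verified hidden extension into a polynomial identity.
We do not reprove the full chart through the 70-stem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Ext$ be the cohomology of the mod 2 motivic Steenrod algebra $A$
over $\Spec \C$, graded by stem $s$, Adams filtration $f$, and weight
$w$. Isaksen \cite{I1} computed $\Ext$ through the 70-stem with the
motivic May spectral sequence of \cite{DI}, drawing on classical
calculations by hand and by machine. The published account is in
\cite{I2}.

The principal result of \cite{I1} is the resulting chart.
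\emph{We have not found a simpler derivation of the whole chart, so this
article is only a partial simplification of that result.}
We do reprove, at full strength, the two structural theorems of
\cite{I1}, and we determine one region of the chart in all stems.
Specifically, we prove:
\begin{enumerate}
\item
The part of $\Ext$ in Chow degree zero is the cohomology of the classical
Steenrod algebra, with all of its higher structure
(Theorem \ref{thm:Chow}).
\item
The ring $\Ext_{A(3)}[h_1^{-1}]$ is
$\F_2[h_1^{\pm 1}, P, c_0, e_0, g, b_{31}]$ (Theorem \ref{thm:A3}).
The same proof computes the $h_1$-local cohomology of $A$ and of every
$A(n)$ with $n \geq 1$ (Theorem \ref{thm:local}).
\item
When $3w \geq 2s+2$, the unlocalized groups agree with these polynomial
rings (Corollary \ref{cor:region}).
\end{enumerate}
No statement of \cite{I1} is used in these proofs.

In \cite{I1}, the proof of (2) runs a localized May spectral sequence and
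ends with a hidden extension that was checked only by machine.
The simplest later treatment that we know is due to Guillou and Isaksen
\cite[Section 3]{GI}. They start from a classical $h_0$-local calculation
and adjoin the generators $\tau_i$ one at a time, with a
Cartan-Eilenberg spectral sequence for each. The classical input for $A$
is Adams's vanishing line. For $A(3)$, which they treat in a remark, it is
the $h_0$-local cohomology of classical $A(2)$. They also record the
answers for $A(2)$ and $A(4)$. Andrews and Miller \cite{AM} recover the
answer for $A$ from a Margolis homology theorem, which again rests on the
vanishing line.

Our proof of (2) needs no vanishing line, no classical $\Ext$ calculation,
and no May differential. Modulo $\tau$, the dual of $A(n)$ has a normal
exterior quotient whose cohomology is a polynomial ring containing $h_1$.
Once $h_1$ is inverted, the rest of the Hopf algebra acts freely on this
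ring. Only the invariants remain, and they can be written down.

Several of the ingredients are borrowed. Describing the cohomology of the
Steenrod algebra by invariants in the cohomology of exterior Hopf algebras
is Palmieri's idea \cite{P}, following Quillen; it gives an
$F$-isomorphism in the classical case. The role of the class $v_1^2$ in
killing $\tau$ is the same as in \cite{GI} and \cite{AM}.
Detection by a small quotient Hopf algebra also appears in \cite{I3},
which contains a truncation of our formula for $e_0$.
The proof of (1) is likely familiar to experts, and the slope in (3) is
cruder than what vanishing lines give (compare \cite{AM}).
Our contribution is the freeness argument and the explicit formulas that
come with it.

\subsection{Outline}

Section \ref{sctn:found} sets up the cobar complex and proves (1).
Section \ref{sctn:CE} carries out the calculation modulo $\tau$.
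Section \ref{sctn:local} restores $\tau$ and proves (2) and (3).
Section \ref{sctn:hidden} applies the formulas to the two hidden
extensions in \cite[Section 5]{I1}.

\subsection{Some examples}

The following examples show what the formulas provide. They are not needed
for the proofs.

\begin{ex}
The ring $\Ext_{A(3)}[h_1^{-1}]$ embeds in
$\F_2[x_1^{\pm 1}, x_2, x_3, y_1, y_2, y_3]$. With
$m_{ij} = x_i y_j + x_j y_i$, the embedding is given by
\[
h_1 = x_1, \qquad c_0 = x_1 m_{12}, \qquad
e_0 = x_2^2 m_{12} + x_1^2 m_{13}, \qquad g = x_2^4.
\]
Squaring $e_0$ gives $h_1^2 e_0^2 + c_0^2 g = h_1^6 m_{13}^2$.
This is the relation for which \cite{I1} needed a machine
(see Lemma \ref{lem:hidden}).
\end{ex}

\begin{ex}
The map $\Ext[h_1^{-1}] \to \Ext_{A(n)}[h_1^{-1}]$ sets $x_k = y_k = 0$
for $k > n$ in the recursion \eqref{eq:v} that defines the generators
$v_k$. For $n = 2$, we find that $v_k$ maps to
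$(x_2/x_1)^{2^{k-1}-2} v_2$ for $k \geq 2$. This was conjectured in
\cite{GI} and later proved using \cite{AM} and motivic modular forms; see
\cite[Remark 2.9]{IKLRZ}. For $n = 3$, we find that $h_1^7 v_4$ maps to
$e_0 g + h_1^3 c_0 b_{31}$, as asserted without proof in \cite{I1}.
\end{ex}

\section{Foundations}
\label{sctn:found}

Our notation is as follows:
\begin{enumerate}
\item
$\M_2 = \F_2[\tau]$ is the mod 2 motivic cohomology of $\Spec \C$
\cite{V1}.
\item
$A(n)$ is the subalgebra of $A$ generated by
$\Sq^1, \Sq^2, \Sq^4, \ldots, \Sq^{2^n}$, and $A(\infty) = A$.
\item
$\Ext_{A(n)}$ is $\Ext_{A(n)}(\M_2, \M_2)$, and $\Ext = \Ext_A$.
\item
$\Ext_{\cl}$ is the cohomology of the classical mod 2 Steenrod algebra.
\end{enumerate}

\begin{thm}[\cite{V2} \cite{V3}]
The dual of $A$ is the Hopf algebra
\[
A_* = \M_2[\tau_0, \tau_1, \ldots, \xi_1, \xi_2, \ldots] /
(\tau_k^2 + \tau \xi_{k+1}),
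\]
where $\tau$, $\tau_k$, and $\xi_k$ have bidegrees $(0,-1)$,
$(2^{k+1}-1, 2^k-1)$, and $(2^{k+1}-2, 2^k-1)$. With $\xi_0 = 1$, the
coproduct is
\[
\Delta \xi_k = \sum_{i=0}^k \xi_{k-i}^{2^i} \otimes \xi_i, \qquad
\Delta \tau_k = \tau_k \otimes 1 +
\sum_{i=0}^k \xi_{k-i}^{2^i} \otimes \tau_i.
\]
\end{thm}

For finite $n$, the dual $A(n)_*$ is the quotient of $A_*$ by
$\xi_k^{2^{n+1-k}}$ for $1 \leq k \leq n$ and by $\xi_k$ and $\tau_k$ for
$k > n$ (see \cite{H}). It is a free $\M_2$-module.

\subsection{$\Ext$ groups}

We compute $\Ext_{A(n)}$ with the cobar complex of $A(n)_*$. A cochain
$[a_1 | \cdots | a_f]$ of total bidegree $(t,w)$ has degree $(s,f,w)$,
where $s = t-f$. Its \emph{Chow degree} is $t - 2w = s+f-2w$.
The differential preserves $t$ and $w$.
As usual, $h_0 = [\tau_0]$, $h_1 = [\xi_1]$, and $h_2 = [\xi_1^2]$.

We need just one relation. It is well known, but we include the
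verification.

\begin{lemma}
\label{lem:th1^4}
$\tau h_1^4 = 0$ in $\Ext$, and hence in every $\Ext_{A(n)}$.
\end{lemma}

\begin{proof}
Since $d[\tau_1] = [\xi_1 | \tau_0]$, we have $h_1 h_0 = 0$. Next,
\begin{align*}
d[\tau_1 | \tau_1] &=
 [\xi_1|\tau_0|\tau_1] + [\tau_1|\xi_1|\tau_0], \\
d[\xi_1 | \tau_0 \tau_1] &=
 [\xi_1|\tau_0|\tau_1] + [\xi_1|\tau_1|\tau_0] +
 [\xi_1|\xi_1\tau_0|\tau_0] + \tau [\xi_1|\xi_1|\xi_1], \\
d[\xi_1 \tau_1 | \tau_0] &=
 [\tau_1|\xi_1|\tau_0] + [\xi_1|\tau_1|\tau_0] +
 [\xi_1|\xi_1\tau_0|\tau_0] + [\xi_1^2|\tau_0|\tau_0].
\end{align*}
The sum shows that $\tau h_1^3 = h_2 h_0^2$. Multiply by $h_1$.
\end{proof}

\subsection{$\Ext$ in Chow degree zero}

The first theorem can be seen on cochains, so no comparison of spectral
sequences is required.

\begin{thm}
\label{thm:Chow}
The groups $\Ext_{A(n)}$ vanish in negative Chow degree.
The part of $\Ext$ in Chow degree zero is isomorphic to $\Ext_{\cl}$, with
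classical degree $(s,f)$ corresponding to motivic degree $(2s+f,f,s+f)$.
The isomorphism respects products, squaring operations, and Massey
products.
\end{thm}

\begin{proof}
The Chow degrees of $\tau$, $\tau_k$, and $\xi_k$ are $2$, $1$, and $0$.
Thus there are no cochains of negative Chow degree, and the cochains of
Chow degree zero are those that involve only the $\xi_k$. For $A$, these
form the cobar complex of the Hopf algebra $\F_2[\xi_1, \xi_2, \ldots]$.
By \cite{Mi}, this is the classical dual Steenrod algebra, with degree $t$
replaced by bidegree $(2t,t)$. The differential preserves Chow degree, so
we obtain the isomorphism and the formula for degrees.

The inclusion of cobar complexes is induced by a map of Hopf algebras. It
therefore commutes with the product and with the cup-$i$ products that
define the squaring operations \cite{Ma}. Finally, a homogeneous defining
system for a Massey product of classes of Chow degree zero lies entirely in
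Chow degree zero. So the classical and motivic brackets have the same
defining systems.
\end{proof}

\begin{remark}
The weight is misprinted as $(s+f)/2$ in \cite{I1}, and is corrected in
\cite{I2}.
\end{remark}

\section{Computing modulo $\tau$}
\label{sctn:CE}

Fix $1 \leq n \leq \infty$. Let $\Gamma$ be the Hopf algebra
$A(n)_*/\tau$ over $\F_2$, and let $H$ be its cohomology.

\subsection{The exterior quotient}

The elements $\tau_0$ and $\xi_k^2$ generate a sub-Hopf algebra $\Phi$ of
$\Gamma$, over which $\Gamma$ is free. The quotient
$E = \Gamma/(\tau_0, \xi_1^2, \xi_2^2, \ldots)$ is the exterior algebra on
the primitive elements $\xi_k$ and $\tau_k$ for $1 \leq k \leq n$. Its
cohomology is
\[
S = \F_2[x_k, y_k : 1 \leq k \leq n], \qquad
x_k = [\xi_k], \quad y_k = [\tau_k].
\]
The degrees of $x_k$ and $y_k$ are $(2^{k+1}-3, 1, 2^k-1)$ and
$(2^{k+1}-2, 1, 2^k-1)$, and their Chow degrees are $0$ and $1$.
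Set $x_k = y_k = 0$ for $k > n$. We write $\res$ for the restriction maps
from $H$ and from $\Ext_{A(n)}$ to $S$. Note that $\res(h_1) = x_1$.

The extension $\Phi \to \Gamma \to E$ has a first quadrant
Cartan-Eilenberg spectral sequence
\begin{equation}
\label{eq:CE}
E_2^{i,j} = H^i(\Phi; H^j(E)) \Rightarrow H^{i+j}(\Gamma),
\end{equation}
whose edge map $H \to H^0(\Phi; S) \subseteq S$ is $\res$. The coaction
$\psi: S \to \Phi \otimes S$ is the ring map induced by the conjugation
action of the group scheme $\Spec \Gamma$ on its normal subgroup
$\Spec E$. See \cite[A1.3.14]{R} and \cite[I.6.6--I.6.10]{J}.

We omit tensor signs in $\Phi \otimes S$, and we use the power series
\[
\xi(T) = \sum_{k \geq 0} \xi_k T^{2^k}, \qquad
X(T) = \sum_{k \geq 1} x_k T^{2^k}, \qquad
Y(T) = \sum_{k \geq 1} y_k T^{2^k}.
\]

\begin{lemma}
\label{lem:coaction}
The coaction is given by
\[
\psi(x_k) = \sum_{i=1}^k \xi_{k-i}^{2^i} x_i, \qquad
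\psi(y_k) = \sum_{i=1}^k \xi_{k-i}^{2^i} (y_i + \tau_0 x_i).
\]
Equivalently, $\psi$ takes $X(T)$ to $X(\xi(T))$ and takes $Y(T)$ to
$Y(\xi(T)) + \tau_0 X(\xi(T))$.
\end{lemma}

\begin{proof}
The classes $x_k$ and $y_k$ are represented by the coordinate functions on
$\Spec E$, so we must see how conjugation changes these coordinates.
Let $\sigma$ be a point of $\Spec \Gamma$, with coordinates $\xi_k$ and
$\tau_k$. Let $\nu$ and $\nu' = \sigma \nu \sigma^{-1}$ be points of
$\Spec E$, with coordinates $x_k, y_k$ and $x_k', y_k'$.
On $\Spec E$, the functions $\tau_0$ and $\xi_k^2$ vanish. By the coproduct
formulas, the equation $\nu' \sigma = \sigma \nu$ therefore reads
\[
x_k' + \xi_k = \xi_k + \sum_{i=1}^k \xi_{k-i}^{2^i} x_i, \qquad
y_k' + x_k' \tau_0 + \tau_k = \tau_k + \sum_{i=1}^k \xi_{k-i}^{2^i} y_i.
\]
Solve for $x_k'$ and $y_k'$.
\end{proof}

\subsection{The invariants}

Since $x_1$ is invariant, $L = S[x_1^{-1}]$ is a $\Phi$-comodule algebra.
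Lemma \ref{lem:coaction} says that $\xi$ acts on $X$ and $Y$ by the same
substitution. This suggests expanding $Y$ in powers of $X$.

\begin{defn}
Define $v_j$ in $L$ by
$Y(T) = \sum_{j \geq 1} v_j \, (X(T)/x_1)^{2^{j-1}}$. In other words,
\begin{equation}
\label{eq:v}
y_k = \sum_{j=1}^k v_j \left( \frac{x_{k+1-j}}{x_1} \right)^{2^{j-1}}.
\end{equation}
For finite $n$ and $2 \leq k \leq n$, let $\gamma_k = x_k^{2^{n+1-k}}$.
Define subrings of $L$ by
\begin{align*}
\Rbar &= \F_2[x_1^{\pm 1}, v_1^2, v_2, \ldots, v_n,
  \gamma_2, \ldots, \gamma_n], \\
R &= \F_2[x_1^{\pm 1}, v_1^4, v_2, \ldots, v_n,
  \gamma_2, \ldots, \gamma_n],
\end{align*}
where the $\gamma_k$ are omitted if $n = \infty$.
\end{defn}

The last term of \eqref{eq:v} is $v_k$. Thus $v_k$ has the degree of
$y_k$, and $v_1, \ldots, v_n$ can replace $y_1, \ldots, y_n$ as polynomial
generators of $L$. In particular, $\Rbar$ and $R$ are polynomial over
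$\F_2[x_1^{\pm 1}]$ on the listed generators.

\begin{lemma}
\label{lem:invariant}
$\psi(v_1) = v_1 + \tau_0 x_1$, and every element of $\Rbar$ is invariant.
\end{lemma}

\begin{proof}
Let $Z = X(\xi(T))/x_1$. Applying $\psi$ to the definition of the $v_j$
gives
\[
\sum_j v_j Z^{2^{j-1}} + \tau_0 x_1 Z = \sum_j \psi(v_j) Z^{2^{j-1}}.
\]
The series $Z$ begins with $T^2$, so we may compare coefficients. This
gives the formula for $\psi(v_1)$ and shows that $v_j$ is invariant for
$j \geq 2$. The element $v_1^2$ is invariant because $\tau_0^2 = 0$ in
$\Gamma$. Finally, raise the formula for $\psi(x_k)$ to the power
$2^{n+1-k}$. The terms with $i < k$ vanish because
$\xi_{k-i}^{2^{n+1-(k-i)}} = 0$, so $\gamma_k$ is invariant.
\end{proof}

\begin{prop}
\label{prop:free}
$L$ is isomorphic to $\Phi \otimes \Rbar$ as a $\Phi$-comodule.
Moreover, $H^0(\Phi; L) = \Rbar$, and $H^i(\Phi; L) = 0$ for $i > 0$.
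\end{prop}

\begin{proof}
Consider the monomials
\[
\mu = v_1^{\epsilon} \prod_{k=2}^n x_k^{r_k}, \qquad
\mu' = \tau_0^{\epsilon} \prod_{k=2}^n \xi_{k-1}^{2 r_k},
\]
where $\epsilon \in \{0,1\}$ and $0 \leq r_k < 2^{n+1-k}$. (For
$n = \infty$, the $r_k$ are unbounded and almost all zero.)
The $\mu$ form a basis of $L$ over $\Rbar$, and the $\mu'$ form a basis of
$\Phi$. By Lemmas \ref{lem:coaction} and \ref{lem:invariant},
\[
\psi(\mu) = \mu' \, x_1^{\epsilon + \sum r_k} +
(\text{terms whose $\Phi$-factor has smaller degree $t$}).
\]
Let $\pi: L \to \Rbar$ take the coefficient of the basis element $1$. Then
$(1 \otimes \pi) \psi: L \to \Phi \otimes \Rbar$ is an $\Rbar$-linear map
of comodules. Its matrix in these bases is triangular, with powers of the
unit $x_1$ on the diagonal, so it is an isomorphism. It carries $\Rbar$ to
$1 \otimes \Rbar$, and an extended comodule has no higher cohomology.
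\end{proof}

\subsection{Collapse}

Put $u = 2s - 3w$. Multiplication by $h_1$ lowers $u$ by $1$.
The differentials in cobar complexes and in \eqref{eq:CE} lower $u$ by $2$.

\begin{prop}
\label{prop:mod-t}
The map $\res: H \to \Rbar$ is surjective for $u \leq 0$ and injective for
$u \leq -2$. Consequently, it induces an isomorphism
$H[h_1^{-1}] \cong \Rbar$.
\end{prop}

\begin{proof}
The values of $u$ on $x_k$ and $y_k$ are $2^k - 3$ and $2^k - 1$. Hence any
monomial of $L$ with a negative exponent on $x_1$ has $u \geq 1$.
For a monomial $a \neq 1$ of $\Phi$ of bidegree $(t,w)$, the cochain $[a]$
has $u = 2t - 3w - 2$. This is non-negative, since $2t - 3w \geq 2$ on
$\tau_0$ and on each $\xi_k^2$.

It follows that the cobar complexes of $\Phi$ with coefficients in $S$ and
in $L$ coincide for $u \leq 0$. By Proposition \ref{prop:free}, the column
$E_2^{0,*}$ of \eqref{eq:CE} equals $\Rbar$ for $u \leq 0$, and the other
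columns vanish for $u \leq -2$. The edge map is therefore injective for
$u \leq -2$. It is surjective for $u \leq 0$ because all differentials
from those degrees land in zero groups. The last claim holds because
repeated multiplication by $h_1$ moves any degree into the range
$u \leq -2$.
\end{proof}

\section{$h_1$-local cohomology of motivic $A(n)$}
\label{sctn:local}

The cobar complex of $A(n)_*$ is free over $\M_2$, and its reduction
modulo $\tau$ is the cobar complex of $\Gamma$. This yields a long exact
sequence of $\Ext_{A(n)}$-modules
\begin{equation}
\label{eq:LES}
\Ext_{A(n)}^{s,f,w+1} \xrightarrow{\tau} \Ext_{A(n)}^{s,f,w}
\xrightarrow{q} H^{s,f,w} \xrightarrow{\delta}
\Ext_{A(n)}^{s-1,f+1,w+1}.
\end{equation}
The Bockstein $\beta = q \delta$ is a derivation of $H$ that lowers Chow
degree by $2$. It commutes with $h_1$, so it induces a derivation of
$H[h_1^{-1}] = \Rbar$.

\begin{thm}
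\label{thm:local}
For $1 \leq n \leq \infty$, restriction induces an isomorphism
\[
\Ext_{A(n)}[h_1^{-1}] \cong R =
\F_2[x_1^{\pm 1}, v_1^4, v_2, \ldots, v_n, \gamma_2, \ldots, \gamma_n].
\]
In particular, an element of $\Ext_{A(n)}$ is killed by a power of $h_1$
if and only if it restricts to zero in $S$.
\end{thm}

\begin{proof}
Invert $h_1$ in \eqref{eq:LES}. By Lemma \ref{lem:th1^4}, $\tau$ becomes
zero, so $q$ becomes injective and $\delta$ becomes surjective. Thus $q$
identifies $\Ext_{A(n)}[h_1^{-1}]$ with the subring
$\ker \beta = \im \beta$ of $\Rbar$. This subring contains $1$, so
$\beta \neq 0$.

The ring $\Rbar$ is zero in negative Chow degree, and all of its generators
except $v_1^2$ have Chow degree $0$ or $1$. So $\beta$ vanishes on these
generators, and
\[
\beta = \beta(v_1^2) \, \frac{\partial}{\partial (v_1^2)},
\qquad \beta(v_1^2) \neq 0.
\]
As $\Rbar$ is a domain, $\ker \beta$ consists of the polynomials in which
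only even powers of $v_1^2$ occur. This is $R$.
\end{proof}

\begin{cor}
\label{cor:region}
The map $\res: \Ext_{A(n)}^{s,f,w} \to R^{s,f,w}$ is an isomorphism if
$3w \geq 2s+2$, and it is surjective if $3w \geq 2s$.
\end{cor}

\begin{proof}
We prove injectivity for $u \leq -2$ by induction on the Chow degree,
starting from the vanishing in Theorem \ref{thm:Chow}.
Suppose that $\res(z) = 0$. Proposition \ref{prop:mod-t} gives $q(z) = 0$,
so $z = \tau z'$, where $z'$ has smaller Chow degree and smaller $u$.
Since $R = \im \beta$, we can write $\res(z') = \beta(r)$, where $r$ lies in
degree $u + 2 \leq 0$. Lift $r$ to an element $a$ of $H$. Then $z'$ and
$\delta a$ have the same restriction, so they are equal by induction.
Hence $z = \tau \delta a = 0$.

Now let $r$ be an element of $R$ with $u \leq 0$, and lift it to $a$ in
$H$. The element $\delta a$ lies in degree $u - 5$ and restricts to
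$\beta(r) = 0$. So $\delta a = 0$, and $a$ is in the image of $q$.
\end{proof}

We now specialize to $n = 3$. Recall the notation
$m_{ij} = x_i y_j + x_j y_i$.

\begin{thm}
\label{thm:A3}
The element $\tau$ is zero in $\Ext_{A(3)}[h_1^{-1}]$, and this ring is
polynomial over $\F_2[h_1^{\pm 1}]$ on the five generators in the table
below. Each generator is the only non-zero element in its degree.
\end{thm}

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
generator & $(s,f,w)$ & restriction & May name \\
\hline
$P$ & $(8,4,4)$ & $v_1^4 = y_1^4$ & $b_{20}^2$ \\
$c_0$ & $(8,3,5)$ & $x_1^2 v_2 = x_1 m_{12}$ & $h_1 h_0(1)$ \\
$e_0$ & $(17,4,10)$ & $x_1^3 v_3 = x_2^2 m_{12} + x_1^2 m_{13}$
 & $b_{21} h_0(1)$ \\
$g$ & $(20,4,12)$ & $\gamma_2 = x_2^4$ & $b_{21}^2$ \\
$b_{31}$ & $(26,2,14)$ & $\gamma_3 = x_3^2$ & $b_{31}$ \\
\hline
\end{tabular}
\end{center}

\begin{proof}
Apply Theorem \ref{thm:local}, and solve \eqref{eq:v} for $v_1$, $v_2$,
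and $v_3$. For uniqueness, use the pair $(s-w, s+f-2w)$, which is
unchanged by $h_1$. Its values on the five generators are $(4,4)$, $(3,1)$,
$(7,1)$, $(8,0)$, and $(12,0)$. No other monomial in the generators takes
any of these values.
\end{proof}

By uniqueness, these are the same generators as in \cite{I1}, and the last
column of the table records the names that they have there.

\section{Hidden extensions}
\label{sctn:hidden}

In this section we use the May spectral sequence \cite{DI} only to match
names with \cite{I1}. Its generator $h_{ij}$ has May filtration $i$. We
write $b_{ij} = h_{ij}^2$ and $h_0(1) = h_{20} h_{21} + h_{11} h_{30}$.

The generators $h_{k1}$ and $h_{k+1,0}$ correspond to $\xi_k$ and
$\tau_k$. The quotient map $A(n)_* \to E$ respects the May filtration when
$x_k$ and $y_k$ are given filtrations $k$ and $k+1$, and the May spectral
sequence of $E$ collapses. By naturality, if $z$ is detected by a
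polynomial in the $h_{ij}$, then $\res(z)$ is obtained, up to terms of
lower filtration, by the substitution
\begin{equation}
\label{eq:May}
h_{k1} \mapsto x_k, \qquad h_{k+1,0} \mapsto y_k, \qquad
\text{all other } h_{ij} \mapsto 0.
\end{equation}
For instance, $h_0(1)$ goes to $m_{12}$, and each May name in the table
goes to the leading term of the corresponding restriction.

\begin{lemma}
\label{lem:hidden}
Let $b_{40}'$ be the element of $\Ext_{A(3)}[h_1^{-1}]$ of degree
$(30,4,16)$ that is detected by $h_1^2 b_{40} + b_{20} b_{31}$. Then
\[
h_1^2 e_0^2 + c_0^2 g = h_1^6 b_{40}'.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{thm:A3}, there are three non-zero elements in degree
$(30,4,16)$. They are $h_1^{-6} c_0^2 g$, $h_1^{-4} e_0^2$, and their sum,
with restrictions
\[
x_1^{-4} x_2^4 m_{12}^2, \qquad
x_1^{-4} x_2^4 m_{12}^2 + m_{13}^2, \qquad
m_{13}^2.
\]
According to \eqref{eq:May}, the leading term of $\res(b_{40}')$ is
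$m_{13}^2$, in filtration $10$. The first two restrictions have filtration
$12$, so $b_{40}'$ is the sum.
\end{proof}

\begin{remark}
The right side appears as $h_1^4 b_{40}'$ in \cite{I1}. A degree count
shows that the exponent must be $6$.
\end{remark}

\begin{cor}
\label{cor:B1}
Suppose that $d_0$, $e_0$, $e_0 g$, and $B_1$ are elements of $\Ext$ of
degrees $(14,4,8)$, $(17,4,10)$, $(37,8,22)$, and $(46,7,25)$ that are
detected by
\[
h_0(1)^2, \qquad b_{21} h_0(1), \qquad b_{21}^3 h_0(1), \qquad
h_1 h_0(1) (b_{30} b_{31} + b_{21} b_{40}).
\]
Then none of them is killed by a power of $h_1$, and
\[
h_1^{14} \left( e_0^3 + d_0 \cdot e_0 g + h_1^5 B_1 \right) = 0.
\]
In particular, $e_0^3 + d_0 \cdot e_0 g$ is non-zero.
\end{cor}

\begin{proof}
By \eqref{eq:May}, the four restrictions have the non-zero leading terms
$m_{12}^2$, $x_2^2 m_{12}$, $x_2^6 m_{12}$, and $x_1 m_{12} m_{23}^2$.
This proves the first claim. Theorem \ref{thm:local} with $n = \infty$
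leaves only one choice in each of the first three degrees:
\[
\res(d_0) = x_1^2 v_2^2, \qquad \res(e_0) = x_1^3 v_3, \qquad
\res(e_0 g) = x_1^7 v_4.
\]
Their leading terms show that these three polynomials are not divisible by
$x_1$ in $S$.

In the degree of $B_1$, the ring $R$ is spanned by
\[
x_1^4 v_3^3 = x_1^{-5} \res(e_0^3), \qquad
x_1^4 v_2^2 v_4 = x_1^{-5} \res(d_0 \cdot e_0 g).
\]
Neither element lies in $S$. Since $\res(B_1)$ is a non-zero element of
$S$, it must be their sum. Thus $e_0^3 + d_0 \cdot e_0 g + h_1^5 B_1$
restricts to zero. This element has $u = 12$, so Corollary \ref{cor:region}
applies after multiplication by $h_1^{14}$.
\end{proof}

\begin{remark}
The existence of these four classes, and the removal of the factor
$h_1^{14}$, are read from the chart in \cite{I1}. We have not reproved
them. The same is true of the rest of the 70-stem computation outside the
regions covered by Theorem \ref{thm:Chow} and Corollary \ref{cor:region}.
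\end{remark}

\end{document}
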